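\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\af}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\lf}{\mathfrak l}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbf F}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Kac-Moody symmetric pairs and boundary KZB equations]{$N$-point spherical functions for Kac-Moody symmetric pairs and boundary KZB equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
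\begin{document}
\begin{abstract}
Let $\g$ be a symmetrisable Kac-Moody algebra with an involution of the second kind. We first construct formal $N$-point spherical functions and show that they are joint eigenfunctions of commuting boundary Knizhnik-Zamolodchikov-Bernard operators. This extends theorems of Stokman and Reshetikhin on split pairs of finite type. For affine $\g$ it gives the boundary KZB equations with spectral parameters.

We then study convergence in affine type, where small denominators occur at positive level. For irreducible Verma modules we prove convergence on the full expansion domain of the equations, unless the highest weight satisfies an explicit Liouville condition. For split untwisted pairs and regular weights we show that this exception is exactly right.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns harmonic analysis on Kac-Moody symmetric pairs and the differential equations of boundary conformal field theory on a cylinder.

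Stokman and Reshetikhin \cite{SR} introduced formal $N$-point spherical functions for split real semisimple Lie algebras. They proved that these series solve a commuting system of asymptotic boundary Knizhnik-Zamolodchikov-Bernard (KZB) equations, and that they converge for generic highest weights. They proposed extensions to non-split pairs and to affine pairs. We carry out both, and find the arithmetic condition that governs convergence in the affine case. The next two subsections describe the results.

\subsection{Boundary KZB equations}
Let $\g$ be a symmetrisable Kac-Moody algebra and $\kk$ the fixed point subalgebra of an involution of the second kind. A formal $N$-point spherical function $\F$ is built from highest weight modules $M_0,\dots,M_N$, vertex operators $M_i\to M_{i-1}\widehat\otimes U_i$, and $\kk$-intertwiners $M_0\to V_\ell$ and $V_r\to\overline M_N$. We show that every such $\F$ is a joint eigenfunction of a spin Calogero-Moser operator $H$ and of explicit first order operators $\D_1,\dots,\D_N$ (Theorem \ref{KZB}), and that these operators commute (Theorem \ref{comm}). For split untwisted affine pairs the $\D_i$ are folded versions of the elliptic KZB operators of \cite{FW}, and $H$ is a heat operator.

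Several parts of this picture are known. For non-split pairs of finite type the operators and their commutativity are due to Reshetikhin and Stokman \cite{RS}, who left the formal theory open. Kolb \cite{K1} obtained the heat equation for $\widehat{\mathfrak{sl}}_2$ with $N=0$ and one-dimensional $V_\ell,V_r$. Equations with spectral parameters are discussed briefly in \cite[\S2.3]{St}, and we claim no priority for their shape. The analogous theory of traces is in \cite{EFK}. Our algebraic arguments follow the strategy of \cite{SR}.

\subsection{Convergence}
Let $\g$ be affine with null root $\delta$. Let $\Lambda$ be the highest weight of $M_N$ and $\kappa=(\Lambda+\rho,\delta)$ its shifted level. We call $\Lambda$ {\it Liouville} if $\kappa>0$ and there is an $\varepsilon>0$ such that
\begin{equation}\label{Liou}
0<\operatorname{dist}\bigl((\Lambda+\rho,\alpha^\vee),\Z\bigr)<e^{-\varepsilon\operatorname{ht}(\alpha)^2}
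\end{equation}
for infinitely many positive real roots $\alpha$. This forces $\kappa$ to be irrational. By the Borel-Cantelli lemma and Baire's theorem, the Liouville weights of a split pair form a residual null set among the real weights of any fixed irrational level $\kappa>0$.

Take the spin modules to be tempered, for instance evaluation modules on the unit circle. The coefficients of the equations are then series converging on a domain $\mathcal U$, see \eqref{domain}. Theorem \ref{conv} states that $\F$ converges on all of $\mathcal U$, for every affine pair, in each of the following cases:
\begin{enumerate}
\item $\kappa\notin\R_{\geq0}$;
\item $\kappa>0$ is irrational and $\Lambda$ is not Liouville;
\item $\kappa>0$ is rational, and $M_N$ is integrable or is an irreducible generalised Verma module.
\end{enumerate}
In the first two cases the highest weight modules are arbitrary. Theorem \ref{div} is a converse. Together they give the following criterion.

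{\it Let $\g$ be untwisted affine with its Chevalley involution. Suppose that $\kappa\neq0$ and $(\Lambda+\rho,\alpha^\vee)\notin\Z$ for all real roots $\alpha$. Then all formal $N$-point spherical functions with tempered spin modules and $M_N=M_\Lambda$ converge on $\mathcal U$ if and only if $\Lambda$ is not Liouville.}

For these series, convergence was known for $\widehat{\mathfrak{sl}}_2$, $N=0$, integrable modules and equal boundary characters \cite{K1}. Series solutions of the corresponding non-stationary Heun equation are studied in \cite{AL}. Le Floch \cite{LF} found arithmetic convergence criteria for the related Nekrasov sums with adjoint matter.

Case (1) follows from an estimate in the style of Gangolli \cite{Ga}, which also removes the genericity assumption in finite type. At positive level this estimate fails. We move the weight along a complex line that changes the level, and show that the estimate still holds on average over a circle. Subharmonicity carries the bound to the centre. The only loss comes from the true poles, which are located by the Kac-Kazhdan theorem. For the converse we compute the residues at these poles.

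\subsection{Outlook}
We do not treat convergence at the critical level, in indefinite type, or for the remaining highest weight modules of positive rational level. The converse is proved only in the setting of the criterion above. The quantum group analogue proposed in \cite{SR} is not addressed.

\subsection{Contents of the paper}
Section \ref{S2} recalls Kac-Moody symmetric pairs. Section \ref{S3} treats $N=0$ and the poles of the Harish-Chandra series. Section \ref{S4} derives the boundary KZB equations. Sections \ref{S5} and \ref{S6} prove convergence and divergence.

\medskip\noindent{\bf Notations and conventions.}
Vector spaces are complex. The letters $c,C$ denote positive constants that may change from line to line. For Kac-Moody algebras we follow \cite{Kac}.

\section{Kac-Moody symmetric pairs}\label{S2}
In this section we collect the structure theory that we need.

\subsection{Restricted roots}
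Let $\g$ have Cartan subalgebra $\h$, roots $R$, simple roots $\alpha_i$ ($i\in I$) and root lattice $Q$. We normalise the invariant form so that $(\alpha_i,\alpha_i)\in\mathbb Q_{>0}$ and use it to identify $\h^*$ with $\h$. Let $\theta$ be an involution preserving $\h$ and the form, such that
\[
\theta|_{\g_X}=\mathrm{id},\qquad \theta(R^+\setminus R_X)=-(R^+\setminus R_X)
\]
for some $X\subsetneq I$ of finite type. Every nontrivial involution of the second kind is conjugate to such a $\theta$, see \cite{KW} and \cite[\S2]{K2}. In finite type this covers all noncompact real semisimple Lie algebras. The pair is {\it split} if $\theta$ is the Chevalley involution.

Put $\kk=\g^\theta$, $\af=\h^{-\theta}$, $\m=\g_X+\h^\theta$ and $\lf=\m\oplus\af$. Let $\p^\pm=\lf\oplus\n^\pm$ be the standard parabolic subalgebras attached to $X$. Then $\g=\kk+\p^\pm$ and $\kk\cap\p^\pm=\m$. For $\nu\in\h$ write $\bar\nu=\frac12(\nu-\theta\nu)\in\af$. If $w_X$ is the longest element of $W_X$, the involution $-w_X\theta$ permutes the simple roots. We choose the Weyl vector $\rho$ invariant under it, so that $\bar\rho=\rho-\rho_X$.

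Let $\Sigma^+$ be the list of the $\bar\alpha$ ($\alpha\in R^+\setminus R_X$), {\it counted with multiplicity}, and let $\Sigma=\Sigma^+\cup-\Sigma^+$. Write $\bar Q_+$ for the monoid generated by $\Sigma^+$, and $\mu\leq\lambda$ if $\lambda-\mu\in\bar Q_+$. Fix $\varpi\in\af$ with $(\varpi,\alpha)=\operatorname{ht}(\alpha)-\operatorname{ht}(\theta\alpha)$ on $Q$. We call $|\nu|:=(\varpi,\nu)$ the {\it degree} of $\nu\in\h$. On $R^+\setminus R_X$ it is a positive integer comparable to the height.

The form $-(x,\theta x')$ is symmetric and nondegenerate on each restricted root space. Choosing orthonormal bases gives a basis $e_\alpha$ ($\alpha\in\Sigma^+$) of $\n^+$, with dual basis $e_{-\alpha}=-\theta e_\alpha$ of $\n^-$. The element $[e_\alpha,e_{-\alpha}]\in\lf$ is negated by $\theta$, hence equals $\alpha\in\af$. Put $y_\alpha=e_\alpha-e_{-\alpha}\in\kk$. With orthonormal bases $\{x_s\}$ of $\af$ and $\{v_p\}$ of $\m$, the Casimir operator is
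\begin{equation}\label{Cas}
\Omega=\sum_sx_s^2+2\bar\rho+\Omega_\m+2\sum_{\alpha\in\Sigma^+}e_{-\alpha}e_\alpha,\qquad\Omega_\m=\sum_pv_p^2.
\end{equation}

\subsection{Verma modules and intertwiners}
Let $\Lambda\in\h$ be dominant integral for $X$, and let $E_\Lambda$ be the irreducible $\lf$-module of highest weight $\Lambda$. A {\it highest weight module} is a nonzero quotient $M$ of the generalised Verma module $M_\Lambda=U(\g)\otimes_{U(\p^+)}E_\Lambda$. On it $\Omega+(\bar\rho,\bar\rho)$ acts by
\[
\zeta(\Lambda):=(\Lambda+\rho,\Lambda+\rho)-(\rho_X,\rho_X).
\]
We write $M[\mu]$ for the $\af$-weight spaces, $p_\mu$ for the projections onto them, and $\overline M=\prod_\mu M[\mu]$. There is a canonical $\g$-map $S_\Lambda:\overline M_\Lambda\to C_\Lambda:=\Hom_{U(\p^-)}(U(\g),E_\Lambda)$. Its kernel on $M_\Lambda$ is the maximal proper submodule, so it is bijective when $M_\Lambda$ is irreducible.

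Let $U$ be an $\h$-semisimple $\g$-module with finite dimensional $\af$-weight spaces. A {\it vertex operator} is a $\g$-map from a highest weight module to $M\widehat\otimes U:=\bigoplus_\nu\prod_\mu M[\mu]\otimes U[\nu-\mu]$.

\begin{lem}\label{int}
Let $V$ be a $\kk$-module. Taking top components gives isomorphisms
\begin{enumerate}
\item[{\bf a.}] $\Hom_\kk(M_\Lambda,V)\simeq\Hom_\m(E_\Lambda,V)$ and $\Hom_\kk(V,C_\Lambda)\simeq\Hom_\m(V,E_\Lambda)$;
\item[{\bf b.}] $\Hom_\g(M_\Lambda,M_{\Lambda'}\widehat\otimes U)\simeq\Hom_\lf(E_\Lambda,E_{\Lambda'}\otimes U)$, if $M_{\Lambda'}$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf a.} By the Poincar\'e-Birkhoff-Witt theorem, the $\kk$-modules $M_\Lambda$ and $C_\Lambda$ are induced and coinduced from the $\m$-module $E_\Lambda$.

{\bf b.} A vertex operator is an $\lf$-map from $E_\Lambda$ to the $\n^+$-invariants of the target. These invariants are the graded $\n^+$-maps from the graded dual of $M_{\Lambda'}$ to $U$. By irreducibility, that dual is freely generated over $U(\n^+)$ by $E_{\Lambda'}^*$.
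\end{proof}

\section{Formal elementary spherical functions}\label{S3}
Fix $\kk$-modules $V_\ell,V_r$ and put $\E=\Hom_\m(V_r,V_\ell)$. For $x\in\kk$ and $T\in\Hom(V_r,V_\ell)$ write $x^\ell T=xT$ and $x^rT=-Tx$. Let $\xi_\mu$ be the function $h\mapsto e^{(\mu,h)}$ on $\af$. Rational functions of the $\xi_\alpha$ are always expanded in the $\xi_{-\gamma}$, $\gamma\in\bar Q_+$.

\subsection{The radial component of the Casimir element}
Put $J=\xi_{\bar\rho}\prod_{\alpha\in\Sigma^+}(1-\xi_{-2\alpha})^{1/2}$, so that
\begin{equation}\label{logJ}
\nabla\log J=\bar\rho+\sum_{\alpha\in\Sigma^+}\frac{\alpha}{\xi_{2\alpha}-1}.
\end{equation}

\begin{defi}
Let $M$ have highest weight $\Lambda$, and let $\phi_\ell:M\to V_\ell$ and $\phi_r:V_r\to\overline M$ be $\kk$-maps. The formal elementary spherical function is the $\E$-valued series $F=\sum_\mu(\phi_\ell p_\mu\phi_r)\xi_\mu$. Its normalised version is $\F=JF$.
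\end{defi}

Let $\Delta=\sum_s\partial_{x_s}^2$ and define
\begin{gather*}
\mathcal V=2\sum_{\alpha\in\Sigma^+}\frac{(y_\alpha^\ell)^2+(y_\alpha^r)^2+(\xi_\alpha+\xi_{-\alpha})y_\alpha^\ell y_\alpha^r}{(\xi_\alpha-\xi_{-\alpha})^2},\\
W=\mathcal V+(\bar\rho,\bar\rho)-J^{-1}\Delta(J)=\sum_{\beta>0}W_\beta\xi_{-\beta},\qquad H=\Delta+\Omega_\m+W.
\end{gather*}
Here $\Omega_\m$ acts on $\E$ through $V_\ell$, or equivalently through $V_r$.

\begin{prop}\label{heat}
We have $H\F=\zeta(\Lambda)\F$.
\end{prop}
\begin{proof}
For $x\in U(\g)$ put $\langle x\rangle=\sum_\mu(\phi_\ell xp_\mu\phi_r)\xi_\mu$, and extend this linearly over the $\xi_\alpha$. Let $y_\alpha^\xi=\xi_\alpha e_\alpha-\xi_{-\alpha}e_{-\alpha}$. Then
\begin{equation}\label{rules}
\langle y_\alpha x\rangle=y_\alpha^\ell\langle x\rangle,\qquad\langle xy_\alpha^\xi\rangle=-y_\alpha^r\langle x\rangle,\qquad\langle xh\rangle=\partial_h\langle x\rangle\quad(h\in\af).
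\end{equation}
Expanding and using $[e_\alpha,e_{-\alpha}]=\alpha$ gives
\[
e_{-\alpha}e_\alpha=\frac{y_\alpha^2+(y_\alpha^\xi)^2-(\xi_\alpha+\xi_{-\alpha})y_\alpha y_\alpha^\xi}{(\xi_\alpha-\xi_{-\alpha})^2}+\frac{\alpha}{\xi_{2\alpha}-1}.
\]
Only finitely many $\alpha$ contribute to each coefficient of $\langle\Omega\rangle$. Hence
\begin{equation}\label{ungauged}
(\Lambda,\Lambda+2\rho)F=\langle\Omega\rangle=\bigl(\Delta+2\partial_{\nabla\log J}+\Omega_\m+\mathcal V\bigr)F.
\end{equation}
Conjugation by $J$ finishes the proof.
\end{proof}

\subsection{Harish-Chandra series}
In this subsection $V_r$ is finite dimensional and $\m$-semisimple. Let $\E_\Lambda\subseteq\E$ be spanned by the $\m$-maps that factor through $E_\Lambda$. We set $\E_\Lambda=0$ if $\Lambda$ is not dominant integral for $X$. This space depends only on $\Lambda+\af$, and $\E$ is a finite direct sum of such spaces.

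Put $\mu=\bar\Lambda+\bar\rho$. For $T\in\E_\Lambda$ the {\it Harish-Chandra series} $\Phi_\Lambda T=\sum_{\gamma\in\bar Q_+}\Gamma_\gamma(\Lambda)T\,\xi_{\mu-\gamma}$ is defined by $\Gamma_0=1$ and
\begin{equation}\label{rec}
\bigl(\zeta(\Lambda)-(\mu-\gamma,\mu-\gamma)-\Omega_\m\bigr)\Gamma_\gamma=\sum_{0<\beta\leq\gamma}W_\beta\Gamma_{\gamma-\beta}.
\end{equation}
This says that $H\Phi_\Lambda=\zeta(\Lambda)\Phi_\Lambda$. Each $\Gamma_\gamma$ is a rational function on $\Lambda+\af$. Most of its apparent poles cancel.

\begin{prop}\label{poles}
\begin{enumerate}
\item[{\bf a.}] If $M_\Lambda$ is irreducible then all $\Gamma_\gamma$ are regular at $\Lambda$. Every $\F$ attached to $M_\Lambda$ equals $\Phi_\Lambda T$, where $T$ is its leading coefficient.
\item[{\bf b.}] $\Gamma_\gamma$ is regular at $\Lambda$ unless $2(\Lambda+\rho,\alpha)=m(\alpha,\alpha)$ for some $\alpha\in R^+\setminus R_X$ and $m\in\Z_{>0}$ with $m\bar\alpha\leq\gamma$.
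\item[{\bf c.}] The pole order along such a hyperplane is at most $p_0:=2\,\#\operatorname{Spec}(\Omega_\m|_{V_r})$, unless $(\mu,\bar\alpha)=(\bar\alpha,\bar\alpha)=0$ on it.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf a.} Fix top components in Lemma \ref{int}\,{\bf a}. On each weight space, the two intertwiners and $S_\Lambda$ depend polynomially on $\bar\Lambda$. So the coefficient of $\xi_{\mu-\gamma}$ in $\F$ is rational in $\bar\Lambda$, and it is regular wherever $S_\Lambda$ is invertible in all weights $\geq\bar\Lambda-\gamma$. By Proposition \ref{heat} it equals $\Gamma_\gamma T$ generically, hence identically.

{\bf b.} If $S_\Lambda$ is not invertible in these weights, the ordinary Verma module of highest weight $\Lambda$ has a simple subquotient of highest weight $\Lambda-\beta$ with $0<\bar\beta\leq\gamma$. By \cite[Thm.~2]{KK} we then have $\beta=\sum_jm_j\beta_j$, with $\beta_j\in R^+$, $m_j\in\Z_{>0}$ and
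\[
2\Bigl(\Lambda+\rho-\sum_{k<j}m_k\beta_k,\beta_j\Bigr)=m_j(\beta_j,\beta_j).
\]
Take the first $\beta_j\notin R_X$. The weight on the left is then $w(\Lambda+\rho)$ with $w\in W_X$, and $\alpha=w^{-1}\beta_j$, $m=m_j$ are as required.

{\bf c.} Iterating \eqref{rec} writes $\Gamma_\gamma$ as a sum over chains $0<\gamma_1<\dots<\gamma_k=\gamma$. The denominators are $2(\mu,\gamma_j)-(\gamma_j,\gamma_j)+b$, where $b$ takes at most $p_0/2$ values. Such a factor vanishes on the hyperplane only if $\gamma_j=s\bar\alpha$ and $2s(\mu,\bar\alpha)-s^2(\bar\alpha,\bar\alpha)+b=0$. Each $b$ allows at most two values of $s$.
\end{proof}

\section{$N$-point spherical functions}\label{S4}

\subsection{Boundary KZB equations}
Let $M_0,\dots,M_N$ have highest weights $\Lambda_0,\dots,\Lambda_N$. Fix vertex operators $\Psi_i:M_i\to M_{i-1}\widehat\otimes U_i$ and $\kk$-maps $\phi_\ell:M_0\to V_\ell$, $\phi_r:V_r\to\overline M_N$.

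\begin{defi}
The formal $N$-point spherical function is
\[
F=\sum_{\mu_0,\dots,\mu_N}\bigl(\phi_\ell\,p_{\mu_0}\Psi_1p_{\mu_1}\cdots\Psi_Np_{\mu_N}\phi_r\bigr)\xi_{\mu_N}.
\]
Its normalised version is $\F=JF$.
\end{defi}

With $\lambda_j=\bar\Lambda_j+\bar\rho$, the series $\F$ lies in
\[
\mathcal F_{\underline\lambda}=\prod_{\mu_j\leq\lambda_j}\Hom_\m\bigl(V_r,V_\ell\otimes U_1[\mu_1-\mu_0]\otimes\dots\otimes U_N[\mu_N-\mu_{N-1}]\bigr)\xi_{\mu_N}.
\]
Write $x^{(i)}$ for the action of $x$ on $U_i$. Define
\begin{gather*}
r^+=-\sum_pv_p\otimes v_p+\sum_{\alpha\in\Sigma}\frac{y_\alpha\otimes e_\alpha}{1-\xi_{-2\alpha}},\qquad
r^-=\sum_sx_s\otimes x_s+\sum_{\alpha\in\Sigma}\frac{(e_\alpha+e_{-\alpha})\otimes e_\alpha}{1-\xi_{-2\alpha}},\\
K_i=r^+_{\ell i}+\Bigl(\frac12\sum_sx_s^2-\frac12\Omega_\m+\sum_{\alpha\in\Sigma}\frac{e_\alpha^2}{1-\xi_{-2\alpha}}\Bigr)^{(i)}+\sum_{\alpha\in\Sigma}\frac{e_\alpha^{(i)}y_\alpha^r}{\xi_\alpha-\xi_{-\alpha}}.
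\end{gather*}
The {\it boundary KZB operators} are
\[
\D_i=\sum_sx_s^{(i)}\partial_{x_s}-\sum_{j<i}r_{ji}^+-K_i-\sum_{j>i}r_{ij}^-\qquad(1\leq i\leq N).
\]
We form $H$ with the $\kk$-module $V_\ell\otimes U_1\otimes\dots\otimes U_N$ in place of $V_\ell$. After expansion, no term of $\D_i$ or $H$ raises any $\mu_j$. A term indexed by $\pm\alpha$, $\alpha\in\Sigma^+$, lowers some $\mu_j$ by at least $\alpha$. So these operators act continuously on $\mathcal F_{\underline\lambda}$ for the product topology.

\begin{thm}\label{KZB}
We have $H\F=\zeta(\Lambda_N)\F$ and $\D_i\F=\frac12\bigl(\zeta(\Lambda_i)-\zeta(\Lambda_{i-1})\bigr)\F$ for $1\leq i\leq N$.
\end{thm}
\begin{proof}
Let $\langle x\rangle_j$ be the series $F$ with $x$ inserted on $M_j$. For $x,x'\in\g$ the intertwining property gives
\begin{equation}\label{push}
\langle x\rangle_i-\langle x\rangle_{i-1}=x^{(i)}F,\qquad
\langle xx'\rangle_i-\langle xx'\rangle_{i-1}=x^{(i)}\langle x'\rangle_i+x'^{(i)}\langle x\rangle_{i-1}.
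\end{equation}
The rules \eqref{rules} hold for $\langle\cdot\rangle_N$ with the enlarged left module. So the first equation follows as in Proposition \ref{heat}.

Put $Y^\ell_{\alpha,j}=y_\alpha^\ell+\sum_{k\leq j}y_\alpha^{(k)}$ and $Y^r_{\alpha,j}=y_\alpha^r+\sum_{k>j}(y_\alpha^\xi)^{(k)}$. By \eqref{rules} and \eqref{push}, $\langle y_\alpha\rangle_j=Y^\ell_{\alpha,j}F$ and $\langle y^\xi_\alpha\rangle_j=-Y^r_{\alpha,j}F$. Since $(\xi_{2\alpha}-1)e_\alpha=\xi_\alpha y_\alpha^\xi-y_\alpha$, we get
\[
\langle e_\alpha\rangle_j=\frac{Y^\ell_{\alpha,j}+\xi_\alpha Y^r_{\alpha,j}}{1-\xi_{2\alpha}}F\qquad(\alpha\in\Sigma).
\]
For $\alpha\in\Sigma^+$, substitution in \eqref{push} shows that $\langle e_{-\alpha}e_\alpha\rangle_i-\langle e_{-\alpha}e_\alpha\rangle_{i-1}$ equals
\[
\frac{\alpha^{(i)}}{\xi_{2\alpha}-1}F-\sum_{\beta=\pm\alpha}e_\beta^{(i)}\Bigl(\frac{Y^\ell_{\beta,i-1}+e_\beta^{(i)}}{1-\xi_{-2\beta}}+\frac{Y^r_{\beta,i}}{\xi_\beta-\xi_{-\beta}}\Bigr)F.
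\]
For $x\in\af$ and $v\in\m$ we find in the same way
\begin{align*}
\tfrac12\bigl(\langle x^2\rangle_i-\langle x^2\rangle_{i-1}\bigr)&=x^{(i)}\Bigl(\partial_x-\tfrac12x^{(i)}-\sum_{k>i}x^{(k)}\Bigr)F,\\
\tfrac12\bigl(\langle v^2\rangle_i-\langle v^2\rangle_{i-1}\bigr)&=v^{(i)}\Bigl(v^\ell+\tfrac12v^{(i)}+\sum_{k<i}v^{(k)}\Bigr)F.
\end{align*}
Summing according to \eqref{Cas} and using \eqref{logJ} gives
\[
\tfrac12\bigl(\langle\Omega\rangle_i-\langle\Omega\rangle_{i-1}\bigr)=\bigl(\D_i+(\nabla\log J)^{(i)}\bigr)F=J^{-1}\D_i\F.\qedhere
\]
\end{proof}

\subsection{Commutativity}
\begin{thm}\label{comm}
Let $V_r$ be finite dimensional and $\m$-semisimple. Then $H,\D_1,\dots,\D_N$ commute on $\mathcal F_{\underline\lambda}$ for every $\underline\lambda\in\af^{N+1}$.
\end{thm}
\begin{proof}
Translate all $\lambda_j$ by the same $\eta\in\af$. The matrix entries of the commutators are polynomial in $\eta$, so we may let $\eta$ avoid countably many hyperplanes.

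Consider the component of $\mathcal F_{\underline\lambda}$ indexed by $(\mu_0,\dots,\mu_N)$. Decompose $V_r$ into simple $\m$-modules $E_N$. Then decompose each $E_N\otimes U_N[\mu_N-\mu_{N-1}]^*$ into simple modules $E_{N-1}$, and so on. This shows that the component is spanned by compositions of $\m$-maps
\[
V_r\to E_N,\qquad E_j\to E_{j-1}\otimes U_j[\mu_j-\mu_{j-1}],\qquad E_0\to V_\ell.
\]
Let $\af$ act on $E_j$ by $\mu_j-\bar\rho$. Only countably many generalised Verma modules arise in this way, so they are all irreducible for generic $\eta$. By Lemma \ref{int}, each composition is then the leading coefficient of a normalised $N$-point function. By Theorem \ref{KZB} the joint eigenfunctions span a dense subspace, and the commutators vanish.
\end{proof}

\subsection{The affine case}\label{affine}
Let $\g$ be affine. Then $\delta\in\af$ and $\kk\subset\g'=[\g,\g]$. Fix $d\in\af$ with $(R,d)\subseteq\Z$ and $(\delta,d)>0$, for instance $d=\varpi$. For a finite dimensional $\g'$-module $\mathring U_i$ and $s_i\in\mathbb C$ we take the {\it loop module} $U_i=z_i^{s_i}\mathring U_i[z_i^{\pm1}]$. Here $d$ acts by $z_i\partial_{z_i}$, and $x\in\g'$ of weight $\alpha$ acts by $z_i^{(\alpha,d)}x$.

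A finite dimensional $\g'$-module is {\it tempered} if $\|e_{\pm\alpha}\|\leq e^{o(|\alpha|)}$ on it. A finite dimensional $\m$-semisimple $\kk$-module is {\it tempered} if $\|y_\alpha\|\leq e^{o(|\alpha|)}$. The loop variable $t$ can be scaled so that $\theta$ inverts it. Multiplication by $t$ then preserves $-(x,\theta x')$, and we choose the basis $\{e_\alpha\}$ of $\n^+$ stable under it. Evaluation modules at points $|t|=1$ and their tensor products are then tempered.

Put $\af_+=\{h\in\af:\operatorname{Re}(\alpha,h)>0\ \forall\alpha\in\Sigma^+\}$ and $q=e^{-(\delta,h)/(\delta,d)}$. For tempered modules the coefficients of $H$ and $\D_i$ converge on
\begin{equation}\label{domain}
\mathcal U=\{(z,h)\,:\,h\in\af_+,\ |q|<|z_N|<\dots<|z_1|<1\}.
\end{equation}
For $N=0$ this is just $\af_+$.

As an example, let $\g$ be the untwisted affinisation of $\mathring\g$, with $\theta$ split and $(\delta,d)=1$. Let $V_\ell$ and $V_r$ each be a tensor product of two $\mathring\kk$-modules, evaluated at $t=\epsilon=\pm1$. With $\Theta(z)=(z;q^2)_\infty(q^2/z;q^2)_\infty$, Kronecker's formula gives
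\[
\psi(w,z):=\sum_{n\in\Z}\frac{z^n}{1-wq^{2n}}=\frac{(q^2;q^2)_\infty^2\Theta(wz)}{\Theta(w)\Theta(z)},\qquad
\sum_{n\neq0}\frac{z^n}{1-q^{2n}}=-\frac{z\Theta'(z)}{\Theta(z)}
\]
for $|q|^2<|z|<1$. Letting $x_s$ and $\alpha$ now refer to $\mathring\g$, Felder's elliptic $r$-matrix is
\[
r(z)=\Bigl(\frac{z\Theta'(z)}{\Theta(z)}-\frac12\Bigr)\sum_sx_s\otimes x_s-\sum_\alpha\psi(\xi_{-2\alpha},z)\,e_{-\alpha}\otimes e_\alpha.
\]
Put $r^\theta=(\theta\otimes1)r$. The derivative $\partial_\delta$ acts on $\F$ by the shifted level $\kappa$. Summing over the root vectors $e_\alpha t^n$ and $x_st^n$ yields
\begin{align*}
\D_i={}&\kappa z_i\partial_{z_i}+\sum_sx_s^{(i)}\partial_{x_s}-\sum_{j<i}r_{ji}(z_i/z_j)+\sum_{j>i}r_{ij}(z_j/z_i)-\sum_{j\neq i}r^\theta_{ij}(z_iz_j)-\operatorname{mult}\bigl(r^\theta(z_i^2)\bigr)^{(i)}\\
&-\sum_{\epsilon=\pm1}\sum_\alpha\Bigl(\psi(\xi_{-2\alpha},\epsilon z_i)\,y_\alpha^{\ell,\epsilon}+\xi_{-\alpha}\psi(\xi_{-2\alpha},\epsilon qz_i)\,y_\alpha^{r,\epsilon}\Bigr)e_\alpha^{(i)}.
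\end{align*}
Moreover $\Delta=\sum_s\partial_{x_s}^2-2\kappa q\partial_q$. Theorem \ref{comm} holds for all exponents, so $H$ and these elliptic operators commute as differential operators.

\section{Convergence}\label{S5}
For affine $\g$ we keep the notation $\kappa=(\Lambda+\rho,\delta)$.

\begin{defi}\label{good}
A module $M$ of highest weight $\Lambda$ is called good in each of the following cases.
\begin{enumerate}
\item[{\bf a.}] $\g$ is of finite type, or $\g$ is affine and $\kappa\notin\R_{\geq0}$.
\item[{\bf b.}] $\g$ is affine and $M$ is integrable.
\item[{\bf c.}] $\g$ is affine, $\kappa\in\mathbb Q_{>0}$, and $M=M_\Lambda$ is irreducible.
\item[{\bf d.}] $\g$ is affine, $\kappa>0$ is irrational, and $\Lambda$ is not Liouville.
\end{enumerate}
\end{defi}

\begin{thm}\label{conv}
Let $\F$ be a normalised formal $N$-point spherical function with $M_N$ good. In affine type, let the $U_i$ be loop modules and let $V_\ell,V_r,\mathring U_i$ be tempered. Then $\F$ converges absolutely on $\mathcal U$. In finite type, let $V_\ell,V_r,U_i$ be finite dimensional and $\m$-semisimple. Then $\F$ converges absolutely on $\af_+$.
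\end{thm}

By convexity the convergence is locally uniform. So $\F$ is a holomorphic solution of the equations of Theorem \ref{KZB}, multivalued only through $\prod_iz_i^{s_i}$.

We first treat $N=0$, but allow $V_\ell$ to be a Banach space on which $\kk$ acts by bounded operators. The module $V_r$ is finite dimensional and $\m$-semisimple. Fix $h\in\af_+$ with
\begin{equation}\label{pot}
\sum_\beta\|W_\beta\,\xi_{-\beta}(h)\|<\infty.
\end{equation}
For $\F=\sum_\gamma\F_\gamma\xi_{\mu-\gamma}$ put $a_n=\sum_{|\gamma|=n}\|\F_\gamma\,\xi_{-\gamma}(h)\|$. The number of terms in this sum is polynomial in $n$.

\begin{prop}\label{zero}
If $M$ is good and \eqref{pot} holds, then $a_n\leq e^{o(n)}$.
\end{prop}

In affine type we write $\gamma=\frac{|\gamma|}{|\delta|}\delta+\gamma'$. The $\gamma'$ lie in a real space on which the form is positive definite, and
\begin{equation}\label{den}
2(\mu,\gamma)-(\gamma,\gamma)=2\kappa\frac{|\gamma|}{|\delta|}-\|\gamma'\|^2+O(\|\gamma'\|).
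\end{equation}

\subsection{Large denominators}
Let $d_n$ be the least modulus of an eigenvalue of the operator on the left of \eqref{rec}, over all $\gamma$ of degree $n$. The $\F_\gamma$ satisfy this recursion, so \eqref{pot} gives $d_na_n\leq C\sum_{j<n}a_j$. If $d_j\neq0$ for $n_0<j\leq n$, it follows that
\begin{equation}\label{Gang}
\sum_{j\leq n}a_j\leq\Bigl(\sum_{j\leq n_0}a_j\Bigr)\prod_{n_0<j\leq n}(1+C/d_j).
\end{equation}

\begin{proof}[Proof of Proposition \ref{zero} in cases {\bf a} and {\bf b}]
{\bf a.} We have $d_n\to\infty$, by positive definiteness in finite type and by \eqref{den} in affine type. Now apply \eqref{Gang}.

{\bf b.} As in \cite{K1} we use Weyl group symmetry. Write $F=\sum_\nu F_\nu\xi_\nu$ and $b_\nu=\|F_\nu\xi_\nu(h)\|$. The series $J^{\pm1}$ converge absolutely on $\af_+$. So $\mathcal V$ converges absolutely at $h$, and it suffices to bound the $b_\nu$. Fix a large $B$.

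Suppose that $(\nu,\alpha)<-B$ for some $\alpha=\bar\alpha_i$. Then $\alpha$ is not a multiple of $\delta$, so $e_{\pm\alpha}$ generate a copy of $\mathfrak{sl}_2$. The string $\bigoplus_{j\in\Z}M[\nu+j\alpha]$ is finite dimensional, since $\h$-weights $\Lambda-\beta$ of $M$ satisfy $(\beta,\beta)\leq2(\Lambda,\beta)$ \cite[Prop.~11.4]{Kac}. On this string the reflection $s_\alpha$ is realised by the exponential of a fixed multiple of $y_\alpha$. That exponential is intertwined by $\phi_\ell$ and $\phi_r$, so $\|F_\nu\|\leq C\|F_{s_\alpha\nu}\|$. As $\operatorname{Re}(\alpha,h)>0$ and $B$ is large, $b_\nu\leq b_{s_\alpha\nu}$.

Otherwise $(\nu,\bar\alpha_i)\geq-B$ for all $i\notin X$. Now $\delta$ is a positive combination of these $\bar\alpha_i$, and $(\nu,\delta)$ is constant. So $\gamma=\bar\Lambda-\nu$ is bounded modulo $\delta$, and $(\nu,\alpha)=O(|\alpha|)$ uniformly for $\alpha\in\Sigma^+$. Equations \eqref{ungauged} and \eqref{den} then give $b_\nu\leq C|\gamma|^{-1}\max_{\nu'>\nu}b_{\nu'}$ for large $|\gamma|$.

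Induction on the degree of $\bar\Lambda-\nu$ shows that the $b_\nu$ are bounded.
\end{proof}

\subsection{Small denominators}
Let $\kappa>0$. Write $R_{\rm re}$ for the set of real roots in $R^+\setminus R_X$. It has $O(B)$ elements of degree at most $B$. Put $\eta(x)=\min(\operatorname{dist}(x,\Z),\frac12)$. For $\alpha\in R_{\rm re}$ let $x_\alpha=(\Lambda+\rho,\alpha^\vee)$, let $m_\alpha$ be an integer nearest to $x_\alpha$, and set
\[
t_\alpha=\frac{m_\alpha-x_\alpha}{|\alpha^\vee|},\qquad\omega_\alpha=\begin{cases}-\log\eta(x_\alpha)&\text{if }x_\alpha\notin\Z,\\0&\text{if }x_\alpha\in\Z.\end{cases}
\]
For large $|\alpha|$ the integer $m_\alpha$ is comparable to $|\alpha|$. The weight $\Lambda$ is not Liouville exactly when $\omega_\alpha=o(|\alpha|^2)$. If $\kappa$ is rational, the $\omega_\alpha$ are bounded.

\begin{lem}\label{count}
Let $\kappa$ be irrational.
\begin{enumerate}
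\item[{\bf a.}] Suppose that $k\geq1$ roots in $R_{\rm re}$ of degree at most $B$ have $\omega_\alpha\geq\tau$. Then some $\alpha\in R_{\rm re}$ has $|\alpha|\leq CB/k$ and $\omega_\alpha\geq\tau-\log(CB)$.
\item[{\bf b.}] If $\Lambda$ is not Liouville then $\sum_{|\alpha|\leq B}\omega_\alpha=o(B^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf a.} We may assume that $k$ is large and $\tau>\log(CB)$. The real roots form finitely many progressions in the direction $\delta$. Along each of them $x_\alpha=x+j\kappa'$ with $j\in\Z$ and $\kappa'$ irrational. Two of our roots lie in one progression at a distance $0<l\leq CB/k$. So $\operatorname{dist}(l\kappa',\Z)\leq2e^{-\tau}$.

Starting from one of them, $O(B)$ steps of length $l$ lead to two indices $j\in[-l,l]$. At both of these, $\operatorname{dist}(x+j\kappa',\Z)\leq CBe^{-\tau}$. At most one of the two distances is zero. Take the other root, or its negative.

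{\bf b.} Given $\varepsilon>0$ we have $\omega_\alpha\leq\varepsilon|\alpha|^2+C_\varepsilon$. By {\bf a}, the $k$th largest term of the sum is at most $\varepsilon(CB/k)^2+C_\varepsilon+\log(CB)$. Now sum over $k\leq CB$.
\end{proof}

Fix $T\in\E_\Lambda$ and put
\[
g_\gamma(t)=\Gamma_\gamma(\Lambda+t\varpi)T\,\xi_{-\gamma}(h),\qquad
P_\gamma=\{\alpha\in R_{\rm re}:m_\alpha\geq1,\ m_\alpha\bar\alpha\leq\gamma\}.
\]
If $|\gamma|=n$, the roots in $P_\gamma$ have degree $O(\sqrt n)$. The following is our main estimate.

\begin{lem}\label{Jensen}
Uniformly for $|\gamma|=n$ and $|t|\leq1/n$,
\[
\log\|g_\gamma(t)\|\leq o(n)+p_0\sum_{\alpha\in P_\gamma}\log^+\frac1{|t-t_\alpha|}.
\]
For large $n$, the poles of $g_\gamma$ in this disc are among the $t_\alpha$ with $\alpha\in P_\gamma$.
\end{lem}
\begin{proof}
Take $r<\frac12$ so small that the shifted level of $\Lambda+t\varpi$ has real part at least $\kappa/2$ for $|t|\leq r$. We may assume that no $g_\gamma$ has a pole on $|t|=r$.

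{\it Step 1: the mean of $\log^+\|g_\gamma\|$ over $|t|=r$ is $o(n)$.}
For the weight $\Lambda+t\varpi$, the eigenvalues in \eqref{rec} at an element $\beta$ of degree $j$ are $2jt+2(\mu,\beta)-(\beta,\beta)+b$. Here $b$ runs over a fixed finite set. So $d_j=2j\operatorname{dist}(t,Z_j)$ for a set $Z_j$ of $j^{O(1)}$ points. By \eqref{Gang} it suffices to show that the mean of $f_j=\log(1+C/d_j)$ tends to zero.

By \eqref{den}, a point of $Z_j$ in the unit disc has $\|\beta'\|=O(\sqrt j)$. Since $\kappa$ is real, its imaginary part is $O(j^{-1/2})$. Hence $f_j=O(j^{-3/4})$ on the part of the circle where $|\operatorname{Im}t|\geq j^{-1/4}$. The rest of the circle has measure $O(j^{-1/4})$. For $s\geq1$ the set $\{f_j>s\}$ has measure at most $j^{O(1)}e^{-s}$, so $\|f_j\|_{L^2}=O(\log j)$. By Cauchy-Schwarz the rest contributes $O(j^{-1/8}\log j)$.

{\it Step 2: passing to the interior.}
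By Proposition \ref{poles}, the poles of $g_\gamma$ in $|t|<r$ are among the points
\[
t_{\alpha,m}=(m-x_\alpha)/|\alpha^\vee|\qquad(\alpha\in R_{\rm re},\ m\geq1,\ m\bar\alpha\leq\gamma).
\]
Each pair $(\alpha,m)$ contributes at most $p_0$ to the order. Our choice of $r$ gives $m\geq c|\alpha|-C$, so $|\alpha|\leq C\sqrt n$.

Multiply $g_\gamma$ by the $p_0$th powers of the Blaschke factors of the disc at these points. The product is holomorphic, so $\log^+$ of its norm is subharmonic. The Blaschke factor at $p$ has modulus one on the circle and modulus at least $|t-p|/2r$ inside. Step 1 and the Poisson inequality give
\[
\log\|g_\gamma(t)\|\leq o(n)+p_0\sum_{|t_{\alpha,m}|<r}\log\frac{2r}{|t-t_{\alpha,m}|}\qquad(|t|\leq r/2).
\]

{\it Step 3: the pairs with $m\neq m_\alpha$.}
These satisfy $|t_{\alpha,m}|\geq c/\sqrt n$. So $|t-t_{\alpha,m}|\geq|t_{\alpha,m}|/2$ when $|t|\leq1/n$ and $n$ is large. For fixed $\alpha$, the $j$th nearest such $m$ has $|m-x_\alpha|\geq j/4$. These pairs therefore contribute at most
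\[
p_0\sum_{|\alpha|\leq C\sqrt n}\ \sum_{1\leq j\leq4r|\alpha^\vee|}\log\frac{16r|\alpha^\vee|}{j}\leq Cr\sum_{|\alpha|\leq C\sqrt n}|\alpha|\leq Crn,
\]
with $C$ independent of $r$. Since $r$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{cor}\label{Laurent}
Let $\Lambda$ not be Liouville, and fix $j\in\Z$. The coefficient of $t^j$ in the Laurent expansion of $g_\gamma$ at $0$ has norm at most $e^{o(|\gamma|)}$.
\end{cor}
\begin{proof}
Let $r'$ be the minimum of $1/n$ and the nonzero numbers $|t_\alpha|/2$, $\alpha\in P_\gamma$. Then $\log(1/r')=o(n)$. Apply Lemma \ref{Jensen} on $|t|=r'$. The terms with $t_\alpha\neq0$ total at most $\sum_{\alpha\in P_\gamma}(\omega_\alpha+C\log n)$. This is $o(n)$, by Lemma \ref{count}\,{\bf b} or by boundedness of the $\omega_\alpha$.

If $\kappa$ is irrational, only finitely many roots have $t_\alpha=0$. If $\kappa$ is rational, then $\log(1/r')=O(\log n)$ and there are $O(\sqrt n)$ terms. Either way the terms with $t_\alpha=0$ total $o(n)$. Cauchy's inequality finishes the proof.
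\end{proof}

\begin{proof}[Proof of Proposition \ref{zero} in cases {\bf c} and {\bf d}]
{\bf c.} Combine Proposition \ref{poles}\,{\bf a} with Corollary \ref{Laurent} for $j=0$.

{\bf d.} We reduce to finitely many Harish-Chandra series. The $\h$-weights of $M$ lie in $\Lambda-Q$, and $2\Sigma\subset Q$. So $\F_\gamma$ lies in the sum of the $\E_{\Lambda-\beta}$ with $\beta\in Q$ and $\bar\beta=\gamma$. By Proposition \ref{poles}\,{\bf a}, Harish-Chandra series have the same property. Subtracting leading terms successively, we obtain
\[
\xi_{t\varpi}\F=\sum_{\beta\in Q,\ \bar\beta\geq0}\Phi_{\Lambda-\beta+t\varpi}T_\beta(t)
\]
with rational functions $T_\beta(t)\in\E_{\Lambda-\beta}$.

Work modulo terms of degree greater than $n$. Then $\xi_{-t\varpi}H\xi_{t\varpi}$ is a bounded triangular operator with finite spectrum, and it is polynomial in $t$. Its Riesz projection for a small circle around $\zeta(\Lambda)$ is holomorphic near $t=0$, and fixes $\F$ at $t=0$. Hence, coefficientwise,
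\begin{equation}\label{finite}
\F=\lim_{t\to0}\ \xi_{-t\varpi}\sum_{\zeta(\Lambda-\beta)=\zeta(\Lambda)}\Phi_{\Lambda-\beta+t\varpi}T_\beta(t).
\end{equation}

The $\beta$ in this sum satisfy $2(\Lambda+\rho,\beta)=(\beta,\beta)$. So they lie in the lattice $\{\beta\in Q:(\Lambda+\rho,\beta)\in\mathbb Q\}$. This lattice contains no nonzero multiple of $\delta$, hence is positive definite. Thus the sum is finite.

None of the weights $\Lambda-\beta$ is Liouville, and each is integral on only finitely many real coroots. By Proposition \ref{poles}, the pole orders at $t=0$ in \eqref{finite} are bounded independently of $\gamma$. So each $\F_\gamma$ is a sum of boundedly many Laurent coefficients of the kind estimated in Corollary \ref{Laurent}.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
In finite type, apply Proposition \ref{zero} to the left module $V_\ell\otimes U_1\otimes\dots\otimes U_N$ at the point $h-\varepsilon\varpi$.

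Let $\g$ be affine and $(z,h)\in\mathcal U$. We may assume that $\F\neq0$, so all $M_j$ have the same shifted level $\kappa\neq0$. Give $V_\ell\otimes U_1\otimes\dots\otimes U_N$ the norm $\|\sum_{\mathbf k}w_{\mathbf k}z^{\mathbf s+\mathbf k}\|=\sum_{\mathbf k}\|w_{\mathbf k}\||z^{\mathbf k}|$. Let $\mathbf V$ be the completion. We claim that $G=\phi_\ell\Psi_1\cdots\Psi_N$ maps $M_N$ into $\mathbf V$. Since $\kk$ acts boundedly on $\mathbf V$ and $M_N=U(\kk)E_{\Lambda_N}$, it suffices to treat $G|_{E_{\Lambda_N}}$.

Apply Theorem \ref{KZB} with $V_r=\overline M_N$ and $\phi_r=\mathrm{id}$, and take the coefficient of $\xi_{\lambda_N}$. This shows that $G|_{E_{\Lambda_N}}$ is an eigenvector of the part of $\sum_ii\D_i$ that preserves $\mu_N$. Write $\mu_j=\lambda_j-\gamma_j$ and grade by $n=\sum_{j<N}|\gamma_j|$. The $\gamma_j$ are bounded modulo $\delta$, so by \eqref{den} the diagonal part of this operator is
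\[
\frac12\sum_{j<N}\bigl((\mu_N,\mu_N)-(\mu_j,\mu_j)\bigr)+O(1)=\frac{\kappa n}{|\delta|}+O(1).
\]
The other terms are multiples of $y_\alpha^\ell e_\alpha^{(i)}$, $(e_\alpha^{(i)})^2$ and $e_{\pm\alpha}^{(j)}e_\alpha^{(i)}$, with $j<i$ and $\alpha\in\Sigma^+$. They raise $n$, and their norms are summable because $|z_N|<\dots<|z_1|<1$. The argument for \eqref{Gang} bounds the part of degree $n$ by $e^{o(n)}$. Applying this with slightly larger $|z_1|$ and $|z_{i+1}/z_i|$ proves the claim.

Thus $\F$ is a normalised elementary spherical function with left module $\mathbf V$. On $\mathbf V$ we have $\|y_\alpha\|\leq e^{o(|\alpha|)}|z_N|^{-(\alpha,d)}$, while $|\xi_{-\alpha}(h)|\leq C|q|^{(\alpha,d)}$. So \eqref{pot} holds throughout $\mathcal U$. Proposition \ref{zero} at $h-\varepsilon\varpi$ completes the proof.\qed

\section{Divergence at Liouville weights}\label{S6}
In this section $\g$ is the untwisted affinisation of $\mathring\g$ and $\theta$ is split. Let $V_\ell=V_r=V$ be the direct sum of the trivial and the fundamental representations of $\mathring\g$, evaluated at the point $1$ of the unit circle. This module is tempered. Coroots of $\mathring\g$ are primitive in the coroot lattice, so each $\alpha_i^\vee$ has both even and odd eigenvalues on $V$.

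\begin{thm}\label{div}
Suppose that $\kappa>0$ and $x_\alpha\notin\Z$ for all real roots $\alpha$. If $\Lambda$ is Liouville, then some formal elementary spherical function attached to $M_\Lambda$ and $V$ fails to converge absolutely at some point of $\af_+$.
\end{thm}

\subsection{Residues of the Harish-Chandra series}
In this subsection we index $\Phi$ and $\Gamma_\gamma$ by $\lambda=\Lambda+\rho$. For $\alpha\in R_{\rm re}$ and $m\geq1$ consider the hyperplane $(\lambda,\alpha^\vee)=m$. The only denominator in \eqref{rec} that vanishes on it belongs to $\gamma=m\alpha$. So the pole is at most simple. Let $R_{\alpha,m}(\lambda)$ be the restriction of $((\lambda,\alpha^\vee)-m)\Gamma_{m\alpha}(\lambda)$ to the hyperplane. The residue of $\Phi_\lambda$ is an eigenfunction of $H$ supported in $s_\alpha\lambda-\bar Q_+$. Uniqueness in \eqref{rec} gives
\begin{equation}\label{res}
\operatorname{Res}\Phi_\lambda=\Phi_{s_\alpha\lambda}R_{\alpha,m}(\lambda).
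\end{equation}
Such formulas are familiar from Zamolodchikov's recursion \cite{Za}. We compute $R_{\alpha,m}$ by an interpolation argument like the one behind the dynamical Weyl group \cite{EV}.

Let $\E_0\subseteq\operatorname{End}(V)$ be the commutant of the operators $(-1)^{\alpha_j^\vee}$, $j\in I$. These operators conjugate each $y_\alpha$ to $\pm y_\alpha$, so the $\Gamma_\gamma$ preserve $\E_0$. We restrict all operators to $\E_0$.

Fix $i\in I$, with Chevalley generators $\mathsf e_i,\mathsf f_i$. Put $a=\sqrt{-1}(\mathsf e_i-\mathsf f_i)^\ell$ and $b=\sqrt{-1}(\mathsf e_i-\mathsf f_i)^r$. They commute and are diagonalisable on $\operatorname{End}(V)$ with integer spectrum. Only joint eigenspaces with $a+b$ even contribute to $\E_0$, and every even function of $(a,b)$ preserves $\E_0$. Define
\[
A_i(x)=\cos\Bigl(\frac{\pi(a+b)}2\Bigr)\frac{4^x\prod_\pm\Gamma\bigl(\frac{x+1\pm a}2\bigr)\Gamma\bigl(\frac{x+1\pm b}2\bigr)}{\pi^2\,\Gamma(x)\Gamma(x+1)},\qquad\Pi_m=\frac{1+(-1)^{m+b}}2.
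\]
By the duplication formula, each eigenvalue of $A_i(x)$ is $\bigl(\Gamma(\frac{x+1}2)/\Gamma(\frac x2)\bigr)^{\pm2}$ times a rational function with integer zeros and poles. Hence
\begin{equation}\label{Abound}
\|A_i(x)^{\pm1}\|\leq\bigl((2+|x|)/\eta(x)\bigr)^C.
\end{equation}

\begin{lem}\label{Weyl}
\begin{enumerate}
\item[{\bf a.}] For large $m$ we have $R_{\alpha_i,m}=A_i(m)\Pi_m$, and its norm is at least $m^{-C}$.
\item[{\bf b.}] For $\alpha\neq\alpha_i$, on the hyperplane $(\lambda,\alpha^\vee)=m$,
\[
R_{s_i\alpha,m}(s_i\lambda)=A_i\bigl((s_\alpha\lambda,\alpha_i^\vee)\bigr)\,R_{\alpha,m}(\lambda)\,A_i\bigl((\lambda,\alpha_i^\vee)\bigr)^{-1}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
{\bf a.} Let $x=(\lambda,\alpha_i^\vee)$ and let $v$ be the highest weight vector. The Shapovalov norm of $\mathsf f_i^mv$ is $m!\prod_{j=1}^m(x-j)$. Put
\[
P_m(u)=\prod_{j=0}^{m-1}(u+m-1-2j)=\frac{2^m}\pi\,\Gamma\Bigl(\frac{m+1+u}2\Bigr)\Gamma\Bigl(\frac{m+1-u}2\Bigr)\cos\frac{\pi(m-u)}2.
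\]
At $x=m$ the vector $P_m(\sqrt{-1}(\mathsf e_i-\mathsf f_i))v$ vanishes in the $m$-dimensional quotient of the $\mathfrak{sl}_2$ Verma module. So it equals $(-\sqrt{-1})^m\mathsf f_i^mv$. This gives
\[
R_{\alpha_i,m}=\frac{(-1)^mP_m(a)P_m(b)}{m!\,(m-1)!}=A_i(m)\Pi_m.
\]
The lower bound follows from Stirling's formula, since $\Pi_m(\mathrm{id}_V)\neq0$ by our choice of $V$.

{\bf b.} Let $F_\lambda=J^{-1}\Phi_\lambda$, and let $F^i_\lambda$ be its part supported on $\lambda-\rho-\Z\alpha_i$. This part is the corresponding series for the rank one Levi subalgebra. Expand
\[
F_\lambda=\sum_{\gamma\geq0}F^i_{\lambda-\gamma}C_\gamma(\lambda)
\]
with rational $C_\gamma$. For generic $\lambda$, the Verma module is a direct sum of rank one Verma modules of highest weights $\lambda-\rho-\gamma$, where $\gamma\geq0$ and $s_i\gamma\geq0$. So in each class modulo $\Z\alpha_i$ only finitely many $C_\gamma$ are nonzero.

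Fix such a class and a large integer $p$. Its $C_\gamma$ have no pole along $x=\pm p$. Take the residue at $x=p$, and use \eqref{res} for both $F$ and $F^i$. With $k=(\gamma,\alpha_i^\vee)$ we obtain
\[
A_i(x-k)\Pi_{p-k}C_\gamma(\lambda)=C_{s_i\gamma}(s_i\lambda)A_i(x)\Pi_p\qquad\text{on }x=p.
\]
For a fixed parity of $p$, both sides are rational functions of $\lambda$ times one common scalar meromorphic function. So the identity holds for all $\lambda$. Adding the two parities removes the projections. Now take $\gamma=m\alpha$ and the residue along $(\lambda,\alpha^\vee)=m$. The $F^i$ have no pole there, so the residue of $C_{m\alpha}$ is $R_{\alpha,m}$. The same applies to $s_i\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{div}}
The module $M_\Lambda$ is irreducible by \cite{KK}. Assume that all its spherical functions converge absolutely on $\af_+$. By Proposition \ref{poles}\,{\bf a},
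\begin{equation}\label{assume}
\|\Gamma_\gamma(\Lambda)\|\leq e^{o(|\gamma|)}.
\end{equation}
We must show that $\omega_\alpha=o(|\alpha|^2)$. Put $n(\alpha)=m_\alpha|\alpha|$, which is comparable to $|\alpha|^2$ for large $|\alpha|$. Put also $S(\alpha)=\sum_{n(\beta)<n(\alpha)}\omega_\beta$, with $\beta$ running over $R_{\rm re}$.

\begin{lem}\label{key}
Under \eqref{assume} we have $\omega_\alpha\leq CS(\alpha)+o(|\alpha|^2)$.
\end{lem}
\begin{proof}
Let $|\alpha|$ be large, and write $m=m_\alpha$, $n=n(\alpha)$, $S=S(\alpha)$. Let $r'$ be the minimum of $1/n$ and the numbers $\eta(x_\beta)/(2|\beta^\vee|)$ with $n(\beta)<n$. Then $\log(1/r')\leq S+O(\log n)$. The lemma is clear if $|t_\alpha|>r'/2$, so assume that $|t_\alpha|\leq r'/2$.

{\it Upper bound.} The function $G(t)=(t-t_\alpha)\Gamma_{m\alpha}(\Lambda+t\varpi)$ is holomorphic on $|t|\leq r'$. Apply Lemma \ref{Jensen} on the boundary circle, with $h$ an arbitrarily small multiple of $\varpi$. It gives $\sup\|G\|\leq e^{CS+o(n)}$. By the Schwarz lemma and \eqref{assume},
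\[
\|G(t_\alpha)\|\leq\|G(0)\|+\frac{2|t_\alpha|}{r'}\sup\|G\|\leq|t_\alpha|\,e^{CS+o(n)}.
\]
At $\lambda'=\Lambda+\rho+t_\alpha\varpi$ this reads
\begin{equation}\label{upper}
\|R_{\alpha,m}(\lambda')\|\leq e^{-\omega_\alpha+CS+o(n)}.
\end{equation}

{\it Lower bound.} Choose a reduced expression $s_\alpha=s_{i_1}\cdots s_{i_k}s_js_{i_k}\cdots s_{i_1}$. Iterating Lemma \ref{Weyl}\,{\bf b} transforms $R_{\alpha,m}(\lambda')$ into $R_{\alpha_j,m}$ by $2k$ factors $A^{\pm1}$. Modulo $\Z$, their arguments are the numbers $(\lambda',\beta^\vee)$ with $\beta=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$, $1\leq l\leq k$. These $\beta$ are distinct, differ from $\alpha$, and $\beta^*=-s_\alpha\beta$ is positive. We have
\begin{equation}\label{pair}
|\beta|+|\beta^*|=(\beta,\alpha^\vee)|\alpha|,\qquad(\lambda',\beta^\vee)+(\lambda',\beta^{*\vee})=(\alpha,\beta^\vee)m.
\end{equation}
In particular $k$ and all the arguments are $O(|\alpha|)$.

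Suppose that $\eta((\lambda',\beta^\vee))<\frac14$. Since $|t_\alpha|\leq1/n$, the second relation in \eqref{pair} gives $m_\beta+m_{\beta^*}=(\alpha,\beta^\vee)m$. We claim that $n(\beta)<n$ or $n(\beta^*)<n$. If not, then $m_\beta,m_{\beta^*}>0$, and the inequality of arithmetic and geometric means gives
\[
n^2\leq n(\beta)n(\beta^*)\leq\bigl(\tfrac14(\alpha,\beta^\vee)(\beta,\alpha^\vee)\bigr)^2n^2\leq n^2.
\]
Equality forces $\beta\in\R\alpha+\R\delta$ and $|\beta|=|\beta^*|$. Hence $\beta=\beta^*=\alpha$, a contradiction.

By \eqref{pair}, $\eta$ takes the same value at $(\lambda',\beta^\vee)$ and $(\lambda',\beta^{*\vee})$. By the choice of $r'$, this value is at least $\frac12e^{-\omega_{\tilde\beta}}$ for some $\tilde\beta\in\{\beta,\beta^*\}$ with $n(\tilde\beta)<n$. Each root occurs as $\tilde\beta$ at most twice. So \eqref{Abound} and Lemma \ref{Weyl}\,{\bf a} give $\|R_{\alpha,m}(\lambda')\|\geq e^{-CS-o(n)}$. Comparison with \eqref{upper} proves the lemma.
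\end{proof}

It remains to eliminate $S(\alpha)$. Let $B$ be large and consider the roots with $n(\alpha)\leq B^2$. Their degrees are $O(B)$. Put $\tau_1=\sqrt B$. Given $\tau_j$, let $\beta_j$ minimise $n$ among these roots with $\omega\geq\tau_j$, and put $\tau_{j+1}=2\omega_{\beta_j}$. We stop when there is no such root. The degrees $|\beta_j|$ tend to infinity with $B$.

The process has at most $\#I+1$ steps. Otherwise, the first $\#I+2$ vectors $(\beta_j^\vee,m_{\beta_j})\in\Z^{\#I+1}$ satisfy a nontrivial relation with integer coefficients of size $B^{O(1)}$. The numbers $x_{\beta_j}-m_{\beta_j}$ satisfy the same relation. This is impossible, since they are nonzero and each is at most $e^{-\sqrt B}$ times the previous one in modulus.

We now estimate $S(\beta_j)$. Its $O(|\beta_j|)$ terms are all less than $\tau_j$. Those less than $2\tau_1$ total $O(\sqrt B\,|\beta_j|)$. For $i<j$, suppose that $k\geq1$ terms lie in $[2\tau_i,2\tau_{i+1})$. Lemma \ref{count}\,{\bf a} gives a root of degree at most $C|\beta_j|/k$ with $\omega\geq\tau_i$. Minimality of $\beta_i$ then gives $k\leq C|\beta_j|/|\beta_i|$. Each of these terms is less than $4\omega_{\beta_i}$. Lemma \ref{key} therefore yields
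\[
\frac{\omega_{\beta_j}}{|\beta_j|}\leq C\sum_{i<j}\frac{\omega_{\beta_i}}{|\beta_i|}+o(B).
\]
Since $j\leq\#I+1$, induction gives $\omega_{\beta_j}=o(B^2)$ for all $j$. The final threshold is thus $o(B^2)$, and it exceeds every $\omega_\alpha$ with $n(\alpha)\leq B^2$. So $\Lambda$ is not Liouville.\qed

\end{document}
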